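\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A Ten Martini theorem for the forced Arnold map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linearizable parameters of the quasiperiodically forced
Arnold circle map form a nowhere dense set, and that each of them is a limit
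of mode-locking plateaus. This holds for all Diophantine frequencies, all
analytic forcings and all non-zero subcritical values of the nonlinearity.
For arbitrary frequencies, we prove that every parameter interval contains a
set of positive measure on which all fiber Lyapunov exponents are non-zero.
\end{abstract}

\maketitle

\section{Introduction}

The forced Arnold map is the skew-product on $\T^d\times\T$, $\T=\R/\Z$, given by
\be\label{arnold}
f_t(\theta,x)=\Big(\theta+\alpha,\ x+t+\frac{a}{2\pi}\sin 2\pi x+g(\theta)\Big).
\ee
Here $t\in\R$ is the {\it drift}, $0<|a|<1$ is the {\it nonlinearity}, the
continuous function $g:\T^d\to\R$ is the {\it forcing}, and the {\it frequency}
$\alpha\in\R^d$ is such that $1,\alpha_1,\dots,\alpha_d$ are rationally
independent. It is the standard model of an oscillator driven by several
incommensurate signals. We fix $a,g,\alpha$ and ask how the dynamics depends
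on $t$.

The fibered rotation number $\rot(t)$ is continuous and non-decreasing. An
open interval on which it is constant is called a {\it plateau}, and
corresponds to mode-locking. We call $t$ {\it linearizable} if $f_t$ is
analytically conjugate to a translation by a fibered change of coordinates.
We call $t$ {\it hyperbolic} if the fiber Lyapunov exponents of the ergodic
measures of $f_t$ are bounded away from zero.

Without forcing, plateaus are dense, because no iterate of a nonlinear entire
map is a translation \cite{Ar1}, \cite{H1}. With forcing there are no periodic
orbits, and this argument is lost. Numerical studies going back to Ding,
Grebogi and Ott \cite{DGO} (see also \cite{GFPS}) nevertheless indicate that
quasiperiodic motion is confined to a Cantor set of parameters, with plateaus
in between. This is a nonlinear counterpart of the Ten Martini Problem: for the
projective action of the almost Mathieu cocycle the plateaus are the spectral
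gaps, and their density is the theorem of Avila and Jitomirskaya \cite{AJ}.
We prove the following.

\begin{mainthm}
Let $0<|a|<1$.
\begin{enumerate}
\item For every frequency and every forcing, each interval of values of $t$
contains a set of positive Lebesgue measure of hyperbolic parameters.
\item If $\alpha$ is Diophantine and $g$ is real analytic, then the set of
linearizable parameters is nowhere dense, and each of its points is a limit of
plateaus.
\end{enumerate}
\end{mainthm}

The set in item (2) has positive measure when $|a|$ is small, by a theorem of
Herman \cite{H2}. In item (1) the rotation of $\T^d$ can be replaced by any
invertible ergodic system, and in both items the sine can be replaced by any
non-constant trigonometric polynomial for which the fiber maps are
diffeomorphisms (Theorems \ref{dense} and \ref{local}).

The earlier results on density of mode-locking that we know of are of two kinds.
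Those of \cite{KWYZ}, \cite{WZJ}, \cite{Z} perturb the system in an infinite
dimensional space, so they give no information on a prescribed family.
Wang and J\"ager \cite{WJ} do treat prescribed families, including versions of
\eqref{arnold}, and show that the closure of the union of the plateaus has
positive measure. They work under geometric hypotheses which produce
non-uniform hyperbolicity, as in \cite{J}, far from the linearizable
parameters. For the general theory of plateaus see \cite{BJ}. Item (1) may be
compared with Avila's theorem on the density of positive Lyapunov exponents for
$\mathrm{SL}(2,\R)$ cocycles \cite{Av}. To our knowledge, neither item was
known for the family \eqref{arnold}, even for small $|a|$.

We do not prove that plateaus are dense in the whole real line. What the Main
Theorem shows, in the setting of item (2), is that an interval without plateaus
would have no linearizable parameter, and would have a positive measure set of
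non-uniformly hyperbolic ones (Remark \ref{sna}). For Schr\"odinger cocycles
with $d=1$, intervals of this type were excluded only recently, by Ge,
Jitomirskaya and You \cite{GJY}. The nonlinear case remains open.

\subsection{Strategy}

We take from \cite{AJ} the idea of fictitious regularity. There, an interval in
the spectrum makes the $m$-function holomorphic across the real axis, by Kotani
theory \cite{K}. Subharmonic estimates on Fourier coefficients then carry
properties which are evident for complex energies over to real energies, where
they cannot hold.

A cocycle of circle diffeomorphisms has no $m$-function, so we first need a
substitute. For a complex drift $\tau$, the fiber maps push the circle off
itself, and the annuli swept out along an orbit can be glued into a cylinder.
This is the forced version of Arnold's construction of the complex rotation
number of a single diffeomorphism \cite{Ar2}, studied in \cite{R}, \cite{BG}.
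The uniformizing map $H$ of the cylinder conjugates the cocycle to complex
translations, and it will play the role of the $m$-function. The imaginary part
of the mean translation $\rho(\tau)$ will play the role of the Lyapunov
exponent.

Suppose that almost no parameter in an interval $J$ is hyperbolic. Then $\rho$
is real on $J$ (\S\ref{complex}). An identity modeled on Kotani's shows that $H$
becomes real on $J$ too, and hence extends holomorphically across it
(\S\ref{fictitious}). For the linear version of this step, for general
monotonic families, see \cite{AK}.

The contradiction comes from the fact that the fiber maps are entire. For
$\Im\tau>0$, forward iteration extends $H^{-1}$ to a half-plane. Analytic
continuation in $\tau$ then makes $H^{-1}$ entire for real $\tau$, which the
complex critical points forbid (\S\ref{continuation}). This proves item (1).

For item (2) we show that if there are no plateaus near a linearizable
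parameter, then resonant terms are so small that a KAM scheme converges on a
whole interval of parameters. This contradicts item (1). The scheme is
independent of the rest of the paper, and is left to \S\ref{kam}.

\section{Background}

\subsection{Circle cocycles and Lyapunov exponents}

Let $(\Omega,\mu)$ be a standard probability space and let $T:\Omega\to\Omega$
be invertible, measure preserving and ergodic. A {\it circle cocycle} is a
measurable family of maps $F_\omega:\R\to\R$, $\omega\in\Omega$, with
$F_\omega(x+1)=F_\omega(x)+1$, such that for some $C_0$ and all $\omega$ the map
$F_\omega$ is holomorphic in $|\Im z|<1/C_0$ and
\be\label{uniform}
|F_\omega(z)-z|\le C_0 \quad (|\Im z|<1/C_0),\qquad
F'_\omega(x)\ge 1/C_0\quad (x\in\R).
\ee
For $\tau\in\C$ we let $f_{\tau,\omega}=F_\omega+\tau$. For real $t$ we get a
skew-product $f_t(\omega,x)=(T\omega,f_{t,\omega}(x))$ of $\Omega\times\T$, and
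we write
\be
f_t^n(\omega,x)=(T^n\omega,x_n),\qquad D_n=\partial x_n/\partial x,\qquad n\in\Z.
\ee
Let $\mathcal M_t$ be the set of ergodic $f_t$-invariant probability measures
which project to $\mu$. It is non-empty since the fiber is compact \cite{LA}.
The {\it Lyapunov exponent} of $\nu\in\mathcal M_t$ is
\be
\lambda(\nu)=\int\ln F'_\omega(x)\,d\nu(\omega,x).
\ee
The parameter $t$ is {\it hyperbolic} if
$\inf_{\nu\in\mathcal M_t}|\lambda(\nu)|>0$.

\subsection{Quasiperiodic forcing}\label{qp}

Let $\Omega=\T^d$ and $T\theta=\theta+\alpha$, and let $F_\theta(x)$ be
continuous in $(\theta,x)$. Lifting $x_n$ to $\R$, the limit
$\rot(t)=\lim x_n/n$ exists and does not depend on $(\theta,x)$ \cite{H2}.
It is preserved by conjugacies of the form $x\mapsto x+u(\theta,x)$ with $u$
continuous on $\T^{d+1}$. The parameter $t$ is {\it linearizable} if such a
conjugacy, given by a real analytic diffeomorphism, takes $f_t$ to
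$(\theta,x)\mapsto(\theta+\alpha,x+\rot(t))$.

A linearizable parameter $t$ does not belong to a plateau. Indeed, in the
linearizing coordinates $f_{t+s}$ moves each $x$ by at least $\rot(t)+cs$, for
some $c>0$ and all $s>0$.

We write $\|\cdot\|$ for the distance to $\Z$. The frequency is
{\it Diophantine} if $\|k\cdot\alpha\|\ge\gamma|k|^{-\kappa}$ for some
$\gamma,\kappa>0$ and all $k\in\Z^d\setminus\{0\}$.

\subsection{Two facts from complex analysis}

If $u$ is an injective holomorphic map from a disk of center $z$ and radius $w$
into $\C/\Z$, then
\be\label{koebe}
|u'(z)|\le 2/w.
\ee
Indeed, by Koebe's theorem the image of a lift of $u$ contains a disk of radius
$w|u'(z)|/4$, and it cannot contain two points which differ by $1$.

We also use the theorem of Ahlfors and Bers \cite{AB}: if a Beltrami coefficient
on the sphere depends holomorphically on a parameter, then so does the value at
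each point of the quasiconformal solution fixing $0,1,\infty$.

\section{The complex rotation number}\label{complex}

Fix a circle cocycle. Let $\eps=\Im\tau>0$ and
$A=\{z\in\C/\Z:0\le\Im z\le\eps\}$. Given $\omega$, take copies $A_n$, $n\in\Z$,
of $A$. Glue each point $x$ of the lower boundary of $A_n$ to the point
$f_{\tau,T^n\omega}(x)$ of the upper boundary of $A_{n+1}$. The gluing maps are
analytic, so the result is a Riemann surface $X_\omega(\tau)$. It is a cylinder,
and each of its ends contains infinitely many disjoint essential annuli of
modulus $\eps$. Hence it is isomorphic to $\C/\Z$.

Let $H_\omega(\tau,\cdot)$ be a lift of the restriction of the isomorphism to
$A_0$. There is a unique choice of the form
\be\label{fourier}
H_\omega(\tau,z)=z+\sum_{k\ne0}\hat H_\omega(\tau,k)e^{2\pi ikz}.
\ee
We write $H'$ for $\partial_zH$. Since $X_{T\omega}(\tau)$ is $X_\omega(\tau)$
with the annuli renumbered, there is $\rho_\omega(\tau)\in\C$ such that
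\be\label{conj}
H_{T\omega}(\tau,f_{\tau,\omega}(x))=H_\omega(\tau,x)+\rho_\omega(\tau),
\qquad x\in\R.
\ee

In the coordinates $z=x+\tau y$, $0\le y\le1$, the gluing maps do not depend on
$\tau$. Relative to $X_\omega(i)$, the surface $X_\omega(\tau)$ has Beltrami
coefficient $\frac{i-\tau}{i+\tau}\frac{d\bar z}{dz}$ on each $A_n$. By
\cite{AB}, $H_\omega(\tau,x+\tau y)$ is holomorphic in $\tau$ for fixed $(x,y)$.
Thus $\hat H_\omega(\tau,k)$ and $\rho_\omega(\tau)$ are holomorphic in $\tau$.
They are measurable in $\omega$, because the normalized uniformization depends
continuously on the sequence $(F_{T^n\omega})_{n\in\Z}$ in the product topology.

\begin{lemma}\label{wedge}
There are $c,C>0$ such that for all $\omega$ and $0<\eps\le1$, the map
$H_\omega(\tau,\cdot)$ is holomorphic on $-c\eps\le\Im z\le(1+c)\eps$ and
satisfies $|H'_\omega|\le C/\eps$ there. In particular
\be\label{decay}
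|\hat H_\omega(\tau,k)|\le\frac C\eps\,e^{-2\pi c\eps|k|}.
\ee
\end{lemma}

\begin{proof}
By \eqref{uniform} there is a strip around $\R$, independent of $\omega$, on
which $F_\omega$ is injective and $\Im F_\omega(z)/\Im z$ lies between two
positive constants. So if $c$ is small, $f_{\tau,\omega}$ maps the annulus
$-2c\eps<\Im z<0$ injectively into the interior of $A$, and the inverse of
$f_{\tau,T^{-1}\omega}$ does the same for $\eps<\Im z<(1+2c)\eps$. View the two
images as subsets of $A_1$ and $A_{-1}$. This extends the inclusion of $A_0$ to
a holomorphic embedding of $-2c\eps<\Im z<(1+2c)\eps$ in $X_\omega(\tau)$. Now
apply \eqref{koebe} to disks of radius $c\eps$.
\end{proof}

It follows that $H_\omega$ is jointly holomorphic for $0<\Im\tau<1$ and $z$ near
$A$. Moreover $H_\omega-z$, its derivatives and $\rho_\omega$ are bounded
uniformly in $\omega$, locally in $\tau$. The {\it complex rotation number} is
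the holomorphic function
\be
\rho(\tau)=\int\rho_\omega(\tau)\,d\mu(\omega),\qquad 0<\Im\tau<1.
\ee

\begin{lemma}\label{identities}
With $H'_\omega$ evaluated at $(\tau,x+\tau y)$, we have
\be\label{two}
\frac{\Im\rho(\tau)}{\eps}=\int\!\!\int_{[0,1]^2}|H'_\omega|^2\,dx\,dy\,d\mu,
\qquad
\rho'(\tau)=\int\!\!\int_{[0,1]^2}(H'_\omega)^2\,dx\,dy\,d\mu.
\ee
Consequently
\be\label{kotani}
\frac{\Im\rho(\tau)}{\eps}-\Re\rho'(\tau)
=2\int\!\!\int_{[0,1]^2}(\Im H'_\omega)^2\,dx\,dy\,d\mu.
\ee
\end{lemma}

\begin{proof}
Let $I_1(\omega)=\int_\T\Im H_\omega\;d(\Re H_\omega)$. By Green's formula and
\eqref{conj}, the area of $H_{T\omega}(\tau,A)$ is
$\Im\rho_\omega+I_1(\omega)-I_1(T\omega)$. Integration over $\omega$ gives the
first identity.

Differentiating \eqref{conj} in $\tau$, we get
\be\label{dtau}
(\partial_\tau H_{T\omega}+H'_{T\omega})(\tau,f_{\tau,\omega}(x))
=\partial_\tau H_\omega(\tau,x)+\rho'_\omega(\tau).
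\ee
Multiply by $H'_\omega(\tau,x)\,dx=H'_{T\omega}(\tau,z)\,dz$, where
$z=f_{\tau,\omega}(x)$, and integrate over $x\in\T$. The integrals
$\oint(H'_\omega)^2dz$ and
$I_2(\omega)=\oint\partial_\tau H_\omega\,H'_\omega\,dz$ have the same value on
all horizontal circles of $A$. Thus
\[
\rho'_\omega(\tau)=\oint(H'_{T\omega})^2\,dz+I_2(T\omega)-I_2(\omega),
\]
and integration over $\omega$ gives the second identity.
\end{proof}

The next result bounds $\Im\rho$ by each of the Lyapunov exponents. For related
estimates in terms of multipliers of periodic orbits of a single
diffeomorphism, see \cite{BG}.

\begin{thm}\label{exponent}
The function $\Im\rho$ is positive and bounded. For every $t\in\R$ and every
$\nu\in\mathcal M_t$,
\be
\Lambda(t):=\limsup_{\eps\to0}\Im\rho(t+i\eps)\le2|\lambda(\nu)|.
\ee
In particular, $t$ is hyperbolic whenever $\Lambda(t)>0$.
\end{thm}

\begin{proof}
Positivity follows from \eqref{two}. Let $\tau=t+i\eps$. By \eqref{conj},
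$\rho_\omega(\tau)=H_{T\omega}(\tau,x_1+i\eps)-H_\omega(\tau,x)$. Since $\nu$ is
invariant,
\be\label{vertical}
\Im\rho(\tau)=\int\Im\big(H_\omega(\tau,x+i\eps)-H_\omega(\tau,x)\big)\,d\nu
\le\int\!\!\int_0^1\eps|H'_\omega(\tau,x+i\eps s)|\,ds\,d\nu.
\ee
The last integrand is bounded by Lemma \ref{wedge}, so $\Im\rho$ is bounded.

Define functions on $\Omega\times\T$, with values in $(0,\infty]$, by
\be
U=\sum_{n\ge1}\frac1{D_{-n}},\qquad V=\sum_{n\ge1}\frac1{D_n}.
\ee
We claim that for every $(\omega,x)$ and $0<s<1$,
\be\label{claim}
\limsup_{\eps\to0}\eps|H'_\omega(\tau,x+i\eps s)|\le\frac2{\min\{U+1-s,\,V+s\}}.
\ee
Let $f^n$ be the $n$-th iterate of the maps $f_{\tau,\cdot}$, starting in the
fiber of $\omega$. For $n<0$ we use the inverse branches near $\R$. As
$\eps\to0$, the map $\zeta\mapsto(f^n(x+\eps\zeta)-x_n)/\eps$ converges locally
uniformly to $\zeta\mapsto D_n\zeta+ib_n$, where $b_0=0$ and
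$b_{n+1}=F'_{T^n\omega}(x_n)b_n+1$. The strip
$S_n=\{0\le\Im(D_n\zeta+ib_n)\le1\}$ has width $1/D_n$, and $S_{n+1}$ lies
immediately below $S_n$. So these strips tile the region $-V<\Im\zeta<1+U$.

Let $B$ be a disk centered at $is$ and compactly contained in this region. For
small $\eps$, the curves $(f^n)^{-1}(\R)$ corresponding to the finitely many
strips involved are disjoint and almost horizontal, and they cut $x+\eps B$ into
pieces. Send the piece between the curves of indices $n$ and $n-1$ into $A_n$ by
$f^n$. This is a holomorphic embedding of $x+\eps B$ in $X_\omega(\tau)$, equal
to the inclusion on the piece in $A_0$. Thus \eqref{claim} follows from
\eqref{koebe}.

We have $U\circ f_t=F'\cdot(U+1)$ and $V\circ f_t+1=F'\cdot V$. By ergodicity,
each of $U,V$ is either finite $\nu$-almost everywhere or infinite $\nu$-almost
everywhere. Both are bounded below. If $U$ is finite, then
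\[
\ln U\circ f_t-\ln U=\ln F'+\ln(1+1/U)
\]
is a bounded coboundary, so it has zero mean and
$\lambda(\nu)=-\int\ln(1+1/U)\,d\nu<0$. In the same way, if $V$ is finite then
$\lambda(\nu)=\int\ln(1+1/V)\,d\nu>0$. So at most one of them is finite.

If neither is, \eqref{vertical} and \eqref{claim} give $\Lambda(t)=0$. If $U$ is
finite, they give
\[
\Lambda(t)\le\int\!\!\int_0^1\frac{2\,ds}{U+1-s}\,d\nu
=2\int\ln(1+1/U)\,d\nu=2|\lambda(\nu)|.
\]
The case of finite $V$ is symmetric.
\end{proof}

\section{Fictitious regularity of the uniformizing maps}\label{fictitious}

The following theorem holds for every circle cocycle. In the case of
\eqref{arnold}, we will see that its hypothesis is never satisfied.

\begin{thm}\label{regular}
Assume that $\Lambda=0$ almost everywhere in an open interval $J$, and let
$t\in J$. There are $\delta,C>0$ such that the following hold for almost every
$\omega$.
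\begin{enumerate}
\item $H_\omega$ extends holomorphically to
$\{|\tau-t|<\delta\}\times\{|\Im z|<\delta\}$. It satisfies
$|H_\omega-z|\le C$ there, and it is real for real $(\tau,z)$.
\item $H'_\omega(t,x)>0$ for all $x\in\R$, and \eqref{conj} holds at $\tau=t$
with $\rho_\omega(t)\in\R$.
\end{enumerate}
\end{thm}

\begin{proof}
The harmonic function $\Im\rho$ is bounded and has zero boundary values almost
everywhere in $J$. So $\rho$ extends holomorphically across $J$ by reflection,
and it is real on $J$. Hence, as $\eps\to0$, the ratio $\Im\rho/\eps$ stays
bounded and the left side of \eqref{kotani} tends to zero, locally uniformly in
$\Re\tau\in J$.

Fix $k\ne0$ and regard $\hat H(\tau,k)$ as an element of $L^2(\mu)$. By the first
identity in \eqref{two}, it stays bounded as $\eps\to0$. The $k$-th Fourier
coefficient of $x\mapsto\Im H'_\omega(\tau,x+\tau y)$ has modulus
\[
\pi|k|\,\big|\hat H_\omega(\tau,k)e^{-2\pi k\eps y}
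-\overline{\hat H_\omega(\tau,-k)}\,e^{2\pi k\eps y}\big|.
\]
Therefore \eqref{kotani} gives
\be
\big\|\hat H(\tau,k)-\overline{\hat H(\tau,-k)}\big\|_{L^2(\mu)}\to0
\quad\text{as }\eps\to0,
\ee
locally uniformly in $\Re\tau\in J$. Apply the reflection principle to
$\hat H(\tau,k)+\hat H(\tau,-k)$ and to $i(\hat H(\tau,k)-\hat H(\tau,-k))$,
paired with real functions in $L^2(\mu)$. We find that
\be\label{reflect}
\hat H(\bar\tau,k)=\overline{\hat H(\tau,-k)}
\ee
defines a holomorphic $L^2(\mu)$-valued extension across $J$.

Choose $0<s<1/3$ with $[t-3s,t+3s]\subset J$. The Taylor series of
$\hat H(\cdot,k)$ at $t$ converges absolutely in $L^2(\mu)$ at radius $3s$, hence
also pointwise for almost every $\omega$. So for almost every $\omega$, all the
functions $\hat H_\omega(\cdot,k)$ are holomorphic in $|\tau-t|<3s$ and satisfy
\eqref{reflect}. By \eqref{decay},
\[
\ln|\hat H_\omega(\tau,k)|\le\ln C-\ln|\Im\tau|-2\pi c|k|\,|\Im\tau|
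\]
in this disk. The left side is subharmonic. On any circle of radius $s$, the
mean of $|\Im\tau|$ is at least $2s/\pi$ and the mean of $\ln|\Im\tau|$ is at
least $\ln(s/2)$. Hence
\be
|\hat H_\omega(\tau,k)|\le\frac{2C}{s}\,e^{-4cs|k|},\qquad|\tau-t|\le s.
\ee
Together with \eqref{fourier} and \eqref{reflect}, this proves (1).

By (1), the equations \eqref{conj} and \eqref{dtau} and the second identity in
\eqref{two} persist at $\tau=t$. Thus $\rho_\omega(t)$ is real and, since
$\int_\T H'_\omega\,dx=1$,
\[
\int\rho'_\omega(t)\,d\mu=\int\!\!\int_\T H'_\omega(t,x)^2\,dx\,d\mu\ge1.
\]
Suppose that $H'_\omega(t,x)=0$ for some real $x$. By \eqref{conj}, $H'$ vanishes
along the orbit of $(\omega,x)$. Summing \eqref{dtau} along this orbit gives
\[
\sum_{j=0}^{n-1}\rho'_{T^j\omega}(t)
=\partial_\tau H_{T^n\omega}(t,x_n)-\partial_\tau H_\omega(t,x).
\]
For almost every $\omega$, the right side is bounded by (1), while the left side
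tends to infinity by Birkhoff's theorem. So for almost every $\omega$ the
function $H'_\omega(t,\cdot)$ has no real zero. It has mean $1$, so it is
positive.
\end{proof}

\section{Analytic continuation}\label{continuation}

The subharmonicity argument in the next proof is of Hartogs type. It follows
\S2.4 and \S4 of \cite{AJ}; see also \cite{PM} for its use in linearization
problems.

\begin{lemma}\label{entire}
In the setting of Theorem \ref{regular}, assume that all the maps $F_\omega$ are
entire. Then for almost every $\omega$, the inverse of
$H_\omega(t,\cdot):\R\to\R$ extends to an entire function.
\end{lemma}

\begin{proof}
Fix $\omega$ as in Theorem \ref{regular}. There are a closed disk $D$ centered at
$t$ and $\sigma>0$ such that $H_\omega(\tau,\cdot)$ has an inverse
\be
h(\tau,w)=w+\sum_{k\in\Z}b_k(\tau)e^{2\pi ikw},
\ee
holomorphic in a neighborhood of $D\times\{|\Im w|\le\sigma\}$. The functions
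$b_k$ are holomorphic and uniformly bounded on $D$. After shrinking $D$, for
$\tau\in D$ the curve $H_\omega(\tau,\R)$ is a graph contained in
$|\Im w|<\sigma$.

Let $\tau\in D$ with $\Im\tau>0$. On the half-cylinder
$\bigcup_{n\le0}A_n\subset X_\omega(\tau)$, define a map to $\C/\Z$ by taking the
inclusion on $A_0$ and
\[
f_{\tau,T^{-1}\omega}\circ\dots\circ f_{\tau,T^n\omega}\quad\text{on }A_n,\ n<0.
\]
This makes sense because the fiber maps are entire. It is compatible with the
gluing, so it is holomorphic. In the uniformizing coordinate, it is defined on
the whole region above the curve $H_\omega(\tau,\T)$, and it agrees with
$h(\tau,\cdot)$ near that curve. Hence $h(\tau,\cdot)$ extends holomorphically to
$\Im w>-\sigma$, which implies that
\be\label{super}
\lim_{k\to-\infty}\frac1{|k|}\ln|b_k(\tau)|=-\infty.
\ee

The functions $\frac1{|k|}\ln|b_k|$, $k<0$, are subharmonic and uniformly bounded
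above on $D$, and \eqref{super} holds on the upper half of $\partial D$. By the
mean value inequality and Fatou's lemma, \eqref{super} holds at $\tau=t$. Since
$h(t,\cdot)$ is real, $b_{-k}(t)=\overline{b_k(t)}$. So $h(t,\cdot)$ is entire.
\end{proof}

\begin{thm}\label{dense}
Consider a circle cocycle over an invertible ergodic system. Assume that all the
maps $F_\omega$ are entire, and that $F_\omega$ has a critical point in $\C$ for a
set of $\omega$ of positive measure. Then $\Lambda>0$ on a subset of positive
measure of every interval. In particular, every interval contains a set of
positive measure of hyperbolic parameters.
\end{thm}

\begin{proof}
Otherwise Theorem \ref{regular} and Lemma \ref{entire} apply at some $t$. They
give, for almost every $\omega$, an entire function $h_\omega$ with
$h_\omega(w+1)=h_\omega(w)+1$ and
\[
h_{T\omega}(w+\rho_\omega(t))=F_\omega(h_\omega(w))+t,\qquad w\in\C.
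\]
Differentiating, we get
\be\label{chain}
h'_{T\omega}(w+\rho_\omega(t))=F'_\omega(h_\omega(w))\,h'_\omega(w).
\ee
For an integer $R$, let $N_R(\omega)<\infty$ be the number of zeros of
$h'_\omega$ in $\{w\in\C/\Z:|\Im w|\le R\}$, counted with multiplicity. Since
$\rho_\omega(t)$ is real, \eqref{chain} shows that
$N_R(T\omega)\ge N_R(\omega)$. The inequality is strict if
$F'_\omega\circ h_\omega$ has a zero with $|\Im w|\le R$. By Poincar\'e
recurrence, equality holds almost everywhere, for every $R$. Thus for almost
every $\omega$, the function $h_\omega$ omits the critical points of $F_\omega$.

But $h_\omega$ omits no value. If it omitted $z$, it would omit all of $z+\Z$,
contradicting Picard's theorem. So almost every $F_\omega$ has no critical point,
contrary to the hypothesis.
\end{proof}

\begin{cor}\label{meager}
Under the hypotheses of Theorem \ref{dense}, the set of $t$ such that
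$\sup_{n,\omega,x}|\ln D_n|<\infty$ is meager.
\end{cor}

\begin{proof}
For each $M$, the set of $t$ where the supremum is at most $M$ is closed. It
contains no hyperbolic parameter, so it contains no interval.
\end{proof}

In particular, the linearizable parameters of \eqref{arnold} form a meager set
for every frequency, Liouville or not.

\begin{rem}
Analyticity near the circle is not enough for Theorem \ref{dense}. If all the
$F_\omega$ are equal to the lift of one M\"obius transformation of the circle,
then $F_\omega+t$ is elliptic for an interval of values of $t$.
\end{rem}

\section{Proof of the Main Theorem}

We need one more result, proved in \S\ref{kam}. It makes no assumption on the
fiber maps away from the real axis.

\begin{thm}\label{local}
Let $\alpha$ be Diophantine and let $F_\theta(x)$ be a circle cocycle over
$\theta\mapsto\theta+\alpha$ which is real analytic in $(\theta,x)$. Assume that
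$t_0$ is linearizable and that some neighborhood of $t_0$ meets no plateau. Then
$\sup_{n,\theta,x}|\ln D_n|<\infty$ for every $t$ in some non-empty open interval.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
The fiber maps of \eqref{arnold} form a circle cocycle, since $|a|<1$. They are
entire, and their derivative $1+a\cos2\pi z$ has complex zeros, since $a\ne0$.
Every invariant probability measure of $f_t$ projects to Lebesgue measure on
$\T^d$. So item (1) is a particular case of Theorem \ref{dense}.

In the setting of item (2), let $P$ be the union of the plateaus, which is an
open set. If a linearizable parameter were outside $\overline P$, Theorem
\ref{local} would give an interval on which all Lyapunov exponents vanish. This
contradicts item (1). By \S\ref{qp}, no linearizable parameter belongs to $P$.
Hence they all belong to $\overline P\setminus P$, which is closed and nowhere
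dense.
\end{proof}

\begin{rem}\label{sna}
At a hyperbolic parameter of \eqref{arnold} some ergodic measure has a negative
exponent, because $\int_\T\ln D_n\,dx\le0$ for all $n$. Such a measure is carried
by a measurable, finite-valued, attracting invariant graph \cite{RW}. If the
graph is continuous, it is uniformly attracting and the parameter lies in a
plateau. Otherwise it is what is known as a strange non-chaotic attractor. So by
item (1), in an interval without plateaus these attractors would occur for a set
of parameters of positive measure.
\end{rem}

\section{Proof of Theorem \ref{local}}\label{kam}

The principle that a resonant term opens a plateau unless it is very small is
familiar from the linear theory \cite{MP}. We use it to show that, up to a
negligible error, the Fourier coefficients are divisible by the small divisors as
functions of the parameter. Then no parameter has to be excluded. Divisibility
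plays a similar role in R\"ussmann's theorem on convergent normal forms
\cite{Ru}.

For a compact interval $I$ of length at most $1$, let
$I(r)=\{\tau\in\C:\dist(\tau,I)<r\}$. Let $W(\sigma)$ be the set of
$(\theta,x)\in(\C/\Z)^{d+1}$ whose coordinates have imaginary parts less than
$\sigma$ in modulus. An {\it $(r,\sigma,\eta)$-family} is a family of
skew-products over $\theta\mapsto\theta+\alpha$ with fiber maps
\be
G_\tau(\theta,x)=x+\tau+\phi(\tau,\theta,x),
\ee
satisfying two conditions:
\begin{itemize}
\item $\phi$ is holomorphic on $I(r)\times W(\sigma)$, real for real arguments,
and $|\phi|\le\eta r$;
\item the fibered rotation number of $G_\tau$ is not constant on any interval
contained in $I(r)\cap\R$.
\end{itemize}
We always set $K=\sigma^{-1}\ln(1/\eta)$.

\subsection{The inductive step}

\begin{lemma}\label{step}
There are $\eta_*,C_*>0$, depending only on $\alpha$, with the following
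property. Let $G$ be an $(r,\sigma,\eta)$-family with
\be\label{small}
\sigma\le1,\qquad\eta\le\eta_*\sigma^{C_*},\qquad r\le1/K.
\ee
Then there are an $(r/16,\sigma/8,\eta^{4/3})$-family $\tilde G$ and a holomorphic
map $p:I(r/16)\to I(r/8)$, real on the real axis, with $|p(\tau)-\tau|\le\eta r$
and $|p'-1|\le4\eta$, such that for real $\tau$ the map $G_{p(\tau)}$ is conjugate
to $\tilde G_\tau$ by a map $x\mapsto x+\psi(\theta,x)$ with
$|\partial_x\psi|\le\eta^{1/2}$.
\end{lemma}

\begin{proof}
We write $A\lesssim B$ if $A\le CK^CB$ for a constant $C$ depending only on
$\alpha$. Note that $1/\sigma\le K$. By \eqref{small}, with suitable $\eta_*$ and
$C_*$, each of the finitely many factors $CK^C$ which occur below is less than
$\eta^{-1/6}/16$.

Let $e(x)=e^{2\pi ix}$. For $n=(k,m)\in\Z^d\times\Z$ let $|n|$ be the
$\ell^1$ norm, and write
\[
\phi=\sum_n\phi_n(\tau)e(k\cdot\theta+mx),\qquad
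|\phi_n|\le\eta r\,e^{-2\pi\sigma|n|}.
\]
The terms with $|n|>K$ add up to $\lesssim\eta^2r$ on $W(\sigma/2)$. Let
$\Delta_n(\tau)=e(k\cdot\alpha+m\tau)-1$.

\smallskip\noindent{\it Resonant coefficients.}
Let $|n|\le K$, $m\ne0$, and let $z\in I(r/2)$ be a zero of $\Delta_n$, which is
necessarily real. We claim that
\be\label{resonant}
|\phi_n(z)|\lesssim\eta^2r.
\ee
The group $\mathcal R=\{(k',m'):k'\cdot\alpha+m'z\in\Z\}$ projects injectively to
its last coordinate. So it is generated by some $(k_0,m_0)$ with $m_0>0$. If
$n'=(k',m')\notin\mathcal R$ and $|n'|\le K$, then
\be\label{divisor}
\|k'\cdot\alpha+m'z\|^{-1}\lesssim1.
\ee
Indeed, $m(k'\cdot\alpha+m'z)\equiv(mk'-m'k)\cdot\alpha$ modulo $1$. If
$mk'-m'k\ne0$, we apply the Diophantine condition. Otherwise $k'\cdot\alpha+m'z$
is a non-integer multiple of $1/m$.

Let $Q$ be the sum of the terms of $\phi(z,\cdot)$ with $n'\in\mathcal R$ and
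$|n'|\le K$. It is a $1$-periodic function of $\xi=k_0\cdot\theta+m_0x$, and
$|Q|,|\partial_xQ|\lesssim\eta r$. By \eqref{divisor}, there is a trigonometric
polynomial $u$, with $|u|,|\partial_xu|\lesssim\eta r$, such that
$u(\theta,x)-u(\theta+\alpha,x+z)$ is the sum of the remaining terms with
$|n'|\le K$.

For real $s$ with $|s|\le\sup|Q|$, we have $z+s\in I(3r/4)$. The Cauchy estimate
gives $|\phi(z+s,\cdot)-\phi(z,\cdot)|\lesssim\eta^2r$. Hence the conjugacy
$x\mapsto x+u$ takes $G_{z+s}$ to
\[
x\mapsto x+z+s+Q(\xi)+E(s,\theta,x),\qquad E_*:=\sup|E|\lesssim\eta^2r.
\]
In terms of $\xi\in\R$, this is the map
\[
\xi\mapsto\xi+l+m_0(s+Q(\xi)+E),\qquad l=k_0\cdot\alpha+m_0z\in\Z,
\]
which is increasing in $\xi$ for each $\theta$.

Suppose that $\max Q-\min Q>2E_*$, and let $s$ be any point of the interval
$-\max Q+E_*<s<-\min Q-E_*$. Then $s+Q+E$ is positive wherever $\xi$ maximizes
$Q$, and negative wherever $\xi$ minimizes $Q$. Once the shift by $l$ is removed,
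orbits cannot cross the former levels downwards or the latter upwards. These
levels repeat with period $1$. So $\xi_j-jl$ is bounded along every orbit, and
the rotation number of $G_{z+s}$ equals $z$ for an interval of values of $s$.
This is excluded. Therefore $\max Q-\min Q\le2E_*$, and \eqref{resonant} follows
because $\phi_n(z)$ is a Fourier coefficient of $Q$ with non-zero index.

Taking the geometric mean of \eqref{resonant} and the initial bound on $\phi_n$,
we obtain
\be\label{mean}
|\phi_n(z)|\lesssim\eta^{3/2}r\,e^{-\pi\sigma|n|}.
\ee

\smallskip\noindent{\it Division.}
For $|n|\le K$ and $m\ne0$, let
\[
E_n(\tau)=\sum_z\phi_n(z)\frac{\Delta_n(\tau)}{2\pi im(\tau-z)},
\]
where $z$ runs over the zeros of $\Delta_n$ in $I(r/2)$. There are $\lesssim1$
such zeros. Each fraction equals $1$ at $z$, vanishes at the other zeros, and is
bounded by $e^{2\pi}$ for $|\Im\tau|\le1/K$. For $m=0$, let $E_n=0$. Then for
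$0<|n|\le K$ the function
\[
\psi_n=-(\phi_n-E_n)/\Delta_n
\]
is holomorphic in $I(r/2)$. By \eqref{mean},
$|E_n|\lesssim\eta^{3/2}re^{-\pi\sigma|n|}$ there.

If $m\ne0$, the zeros of $\Delta_n$ are at least $1/K\ge r$ apart. At points of
$I(r/2)$ whose distance to them is at least $r/10$, we have $|\Delta_n|\ge cr$
with an absolute constant $c$. Using the maximum principle on the disks of radius
$r/10$ around the zeros, we get
\[
|\psi_n|\lesssim\eta\,e^{-\pi\sigma|n|}\quad\text{on }I(r/4).
\]
For $m=0$ the same bound follows from the Diophantine condition.

Thus $\psi=\sum_{0<|n|\le K}\psi_n(\tau)e(k\cdot\theta+mx)$ is real for real
arguments, and on $I(r/4)\times W(\sigma/4)$ it satisfies $|\psi|\lesssim\eta$ and
\be\label{homological}
|\psi(\tau,\theta+\alpha,x+\tau)-\psi(\tau,\theta,x)+\phi(\tau,\theta,x)
-\phi_0(\tau)|\lesssim\eta^{3/2}r.
\ee

\smallskip\noindent{\it Conjugation.}
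On $W(\sigma/5)$ we have $|\partial_x\psi|\lesssim\eta$. If
$(\theta,x)\in W(\sigma/6)$, then the segment from $x+\tau$ to $x+\tau+\phi$ stays
in $W(\sigma/5)$, because $r\le\sigma/\ln(1/\eta)$. So replacing $x+\tau$ by
$x+\tau+\phi$ in the first term of \eqref{homological} changes it by
$\lesssim\eta^2r$. The map $x\mapsto x+\psi$ has an inverse from $W(\sigma/8)$ to
$W(\sigma/6)$. It therefore conjugates $G_\tau$ to
\[
x\mapsto x+\tau+\phi_0(\tau)+\tilde\phi(\tau,\theta,x),\qquad
|\tilde\phi|\lesssim\eta^{3/2}r\quad\text{on }I(r/4)\times W(\sigma/8).
\]
In particular $|\tilde\phi|\le\eta^{4/3}r/16$.

Since $|\phi_0|\le\eta r$ on $I(r)$, the map $\tau\mapsto\tau+\phi_0(\tau)$ has an
inverse $p$ on $I(r/16)$ with the stated properties. Using it as a change of
parameter gives $\tilde G$. Conjugacies and changes of parameter do not create
plateaus, so $\tilde G$ is an $(r/16,\sigma/8,\eta^{4/3})$-family.
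\end{proof}

\subsection{The initial family}

Let $\rho_0=\rot(t_0)$. In the coordinates which linearize $f_{t_0}$, the fiber
maps of $f_{t_0+s}$ are
\be\label{first}
x\mapsto x+\rho_0+sP(\theta,x)+O(s^2),
\ee
where $P>0$ is real analytic. Let
$\mathcal R=\{(k,m):k\cdot\alpha+m\rho_0\in\Z\}$, and let $\bar P$ be the part of
the Fourier series of $P$ supported on $\mathcal R$. It is the average of $P$
along the orbits of the translation by $(\alpha,\rho_0)$, so it is positive.

We may assume that $\bar P$ is a constant $c$. This is automatic if
$\mathcal R=\{0\}$. Otherwise $\bar P$ is a function of
$\xi=k_0\cdot\theta+m_0x$, where $(k_0,m_0)$ generates $\mathcal R$ and $m_0>0$.
Choose a periodic $u$ and a constant $c>0$ with $(1+m_0u'(\xi))\bar P(\xi)=c$. The
change of coordinates $x\mapsto x+u(\xi)$ commutes with the translation, and it
replaces $\bar P$ by $c$.

Fix $\sigma_0\le1$ such that \eqref{first} holds in $W(3\sigma_0)$ for small
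complex $s$. Then fix $\eta_0\le\eta_*\sigma_0^{C_*}$ with
$\eta_0^{1/3}\le8^{-C_*}$. On $W(2\sigma_0)$ we can write $P-c$ as the sum of a
real trigonometric polynomial with frequencies outside $\mathcal R$ and a
remainder bounded by $c\eta_0/4$. The polynomial has the form
$v(\theta,x)-v(\theta+\alpha,x+\rho_0)$.

Conjugate by $x\mapsto x+sv$ and put $\tau=\rho_0+cs$. We obtain a family
$x+\tau+\phi$ with
\[
|\phi|\le\frac{\eta_0}4|\tau-\rho_0|+O(|\tau-\rho_0|^2)\quad\text{on }W(\sigma_0).
\]
Let $I=[\rho_0-r_0,\rho_0+r_0]$. If $r_0$ is small enough, this is an
$(r_0,\sigma_0,\eta_0)$-family $G^{(0)}$ satisfying \eqref{small}. Here we have
used that no plateau meets some neighborhood of $t_0$.

\subsection{Convergence}

Set $r_j=16^{-j}r_0$, $\sigma_j=8^{-j}\sigma_0$ and $\eta_j=\eta_0^{(4/3)^j}$. The
conditions \eqref{small} persist: the second by the choice of $\eta_0$, and the
third because $K$ is multiplied by $32/3<16$ at each step. So Lemma \ref{step}
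gives $(r_j,\sigma_j,\eta_j)$-families $G^{(j)}$ and changes of parameter $p_j$,
for all $j\ge0$.

For $\tau\in I$, let
\[
\tau_j=\lim_{l\to\infty}p_j\circ p_{j+1}\circ\dots\circ p_l(\tau).
\]
The limit exists and the map $\tau\mapsto\tau_0$ is bi-Lipschitz, since
$\sum\eta_j<\infty$. So $\tau_0$ ranges over a non-trivial interval. We have
$\tau_j=p_j(\tau_{j+1})$. Hence $G^{(0)}_{\tau_0}$ is conjugate to
$G^{(j)}_{\tau_j}$ by a map whose fiber derivative has logarithm bounded by
$M=2\sum_l\eta_l^{1/2}$ in modulus.

The fiber derivative of $G^{(j)}_{\tau_j}$ differs from $1$ by at most
$\eta_jr_j/\sigma_j$, which tends to zero. Fixing $n$ and letting $j\to\infty$, we
conclude that $|\ln D_n|\le2M$ for $G^{(0)}_{\tau_0}$, for all $n$. Each
$G^{(0)}_{\tau_0}$ is smoothly conjugate to $f_t$ with
$t=t_0+(\tau_0-\rho_0)/c$, so Theorem \ref{local} follows. \qed

\end{document}
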